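\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}

\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bs}{\mathbf s}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vb}{\overline V}
\newcommand{\mes}{\boldsymbol\omega}
\newcommand{\Ceff}{C_{\mathrm{eff}}(V)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

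\title[Flag varieties over function fields]
{Height zeta functions of flag varieties\\ over function fields:\\ a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Peyre's theorem on the height zeta function of a
generalized flag variety over a global field of positive characteristic. It
covers the domain of convergence, the rationality in several variables and the
leading coefficient at the anticanonical class, for an arbitrary semisimple
group. Reduction theory and two positivity arguments replace the continuation
of Eisenstein series and the theory of intertwining operators.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Flag varieties were among the first test cases for Manin's conjecture. Over a
number field, Franke, Manin and Tschinkel \cite{FMT} recognized their height
zeta functions as Eisenstein series, and Peyre \cite{Pe1} expressed the leading
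coefficient through a Tamagawa measure. Over a function field, the problem was
treated by Peyre \cite{Pe2} and independently, without the interpretation of the
constant, by Lai and Yeung \cite{LY}. The proof in \cite{Pe2} takes convergence,
rationality and functional equations from the work of Morris \cite{Mo}, which
extends that of Harder \cite{Ha2}. It then computes iterated residues of the
series attached to a minimal parabolic subgroup, and uses Casselman's formula
\cite{Ca} for the local intertwining operators.

Bernstein and Lapid \cite{BL} have since greatly simplified the continuation of
Eisenstein series. Their proof rests on the fact that an automorphic form is
determined by its leading cuspidal components. The shortest earlier route to
Peyre's theorem that we know of is to substitute their work for that of Morris,
which leaves the computation of the residue to be done. Over number fields there
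are also counting arguments without Eisenstein series, by the geometry of numbers
\cite{Th}, by equidistribution of horospheres \cite{MS,HS}, and recently for
equivariant compactifications of solvable groups \cite{TTT}. For the projective
line over a function field, see also \cite{BPP}. These counting results concern
asymptotics rather than rationality.

The proof given here handles only series with nonnegative terms, at real points
where they converge. Fix a place $v$. The sum over the rational points in a large
$v$-adic ball of the open cell is exactly an Euler product, and finitely many
rational translates of this ball cover the variety. This gives convergence.
Next we show that each real value $\zeta(s_1,\dots,s_t)$ lies in the field
$\QQ(q^{s_1},\dots,q^{s_t})$, and Baire's theorem gives rationality. Finally, a
convexity inequality shows that the rational points equidistribute at $v$, so
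that the constant can be read off from the same Euler product. Besides the
structure of reductive groups and the basic arithmetic of global fields, we use
Harder's reduction theory and the Lang--Weil estimate. We need no cusp forms, no
functional equations, no induction over Levi subgroups and no exact formula for
a local integral.

Several ideas are borrowed. Lemmas \ref{lem:sum} and \ref{lem:rec} are variants
of the fact that an automorphic function over a function field equals its
constant term far out in a cusp (\cite{Ha2}, \cite[I.2.7]{MW}). The local
estimate in Lemma \ref{lem:euler} follows Chambert-Loir and Tschinkel \cite{CT},
and the link between the open cell and the Tamagawa measure is already in
\cite{Pe1}. Deducing rationality from a uniqueness property is Bernstein's
principle \cite{BL}. Bounding an invariant distribution by reduction theory in
order to prove that it vanishes goes back to Weil \cite{We2}. The limit measures
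of \S\ref{ss:constant} are those of Patterson and Sullivan \cite{Pa,Su} (see
\cite{Al} for higher rank), and the convexity argument is a classical one for
Markov operators.

Sections 1 and 2 recall the definitions of heights and Tamagawa measures, with
the normalizations of \cite{Pe2}. Section 3 describes flag varieties and states
the theorem. The whole proof is in Section 4.

\section{Points of bounded height}

\subsection{Notation}

\begin{nota}
Let $F$ be a global function field of genus $g_F$ with field of constants
$\mathbf F_q$. For a place $\pp$, we write $F_\pp$ for the completion,
$\mathcal O_\pp$ for its ring of integers and $q_\pp$ for the cardinality of its
residue field. A uniformizer has absolute value $q_\pp^{-1}$, and
$\mathcal O_\pp$ has Haar measure $1$. The ring of adeles is $\A$ and the idelic
norm is $|\cdot|$. We put $\NN=\{0,1,2,\dots\}$.

Throughout, $V$ is a generalized flag variety over $F$ (see \S\ref{ss:geom}),
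$d$ is its dimension, $t$ is the rank of $\Pic V$, and
$\Ceff\subset\Pic V\otimes\RR$ is its effective cone. Its base change to an
algebraic closure is $\Vb$.
\end{nota}

\subsection{Heights and their zeta function}

\begin{defi}
An adelic metric on a line bundle $\mathcal L$ is a family of continuous
$\pp$-adic metrics $\|\cdot\|_\pp$, almost all of which come from one model of
$(V,\mathcal L)$. The height of $x\in V(F)$ is
$\prod_\pp\|\sigma(x)\|_\pp^{-1}$, where $\sigma$ is a local section not
vanishing at $x$. Given metrized bundles forming a basis of $\Pic V$, with
heights $H_1,\dots,H_t$, and given $\bs=(s_i)\in\CC^t=\Pic V\otimes\CC$, put
\[
H(\bs,x)=\prod_{i=1}^tH_i(x)^{s_i},\qquad
\zeta(\bs)=\sum_{x\in V(F)}H(\bs,x)^{-1}.
\]
\end{defi}

\section{Tamagawa measures}

\subsection{Local measures}

\begin{defi}
An adelic metric on $\omega_V^{-1}$ determines a measure on each $V(F_\pp)$,
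given in local coordinates by
\[
\mes_\pp=\Bigl\|\frac{\partial}{\partial x_1}\wedge\dots\wedge
\frac{\partial}{\partial x_d}\Bigr\|_\pp\,dx_1\cdots dx_d .
\]
\end{defi}

\begin{rem}\label{rem:local}
Proper closed subvarieties of $V_{F_\pp}$ have measure zero. Suppose that the
metric comes from the anticanonical bundle of a smooth projective model over
$\mathcal O_\pp$. By Hensel's lemma, \'etale coordinates centred at a rational
point of the reduction identify its residue class with $(\pp\mathcal O_\pp)^d$,
and $\mes_\pp$ with the Haar measure (cf.\ \cite[\S2.2]{We1}).
\end{rem}

\subsection{The Tamagawa number}

\begin{defi}
Let $L(s)=\prod_\pp L_\pp(s)$ be the Artin $L$-function of
$\Pic\Vb\otimes\QQ$. The number $\tau_H(V)$ is the volume of the closure of
$V(F)$ in $V(\A)$ for the measure
\[
\Bigl(\lim_{s\to1}(s-1)^tL(s)\Bigr)\,q^{(1-g_F)d}\prod_\pp L_\pp(1)^{-1}\mes_\pp .
\]
The convergence of this product will be part of the proof of
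Lemma \ref{lem:euler}.
\end{defi}

\section{Presentation of the result}

\subsection{The expected constant}

\begin{defi}
Let $y$ run over the points of the lattice $(\Pic V)^\vee$ in the cone dual to
$\Ceff$. Put
\[
\alpha^*(V)=\lim_{\varepsilon\to0^+}(\varepsilon\log q)^t
\sum_yq^{-\varepsilon\langle y,\omega_V^{-1}\rangle}
=\int_{\Ceff^\vee}e^{-\langle y,\omega_V^{-1}\rangle}\,dy,
\]
and
\[
\beta(V)=\#H^1(F,\Pic\Vb),\qquad
\theta_H^*(V)=\alpha^*(V)\,\beta(V)\,\tau_H(V).
\]
\end{defi}

\subsection{Geometry of flag varieties}\label{ss:geom}

\begin{nota}
Let $G$ be a connected semisimple $F$-group and $P$ a smooth parabolic
$F$-subgroup. Let $V=P\backslash G$, with projection $\pi:G\to V$ and with $G$
acting on the right. Passing to the simply connected cover does not change $V$,
so we take $G$ simply connected. We leave aside the trivial case $P=G$.

Choose a minimal parabolic $F$-subgroup $P_0\subset P$ and a maximal split torus
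$S\subset P_0$. Let $U_0$ be the unipotent radical of $P_0$ and
$\alpha_1,\dots,\alpha_r$ the simple roots of $S$. Choose cocharacters
$\lambda_1,\dots,\lambda_r$ of $S$ such that $\langle\alpha_i,\lambda_j\rangle$
is zero for $i\ne j$ and positive for $i=j$. Let $N$ be the unipotent radical of
the parabolic subgroup \emph{opposite} to $P$ and containing $Z_G(S)$.
\end{nota}

We use the following standard facts; see \cite[\S\S18, 20, 21]{Bo},
\cite[\S2.1]{CGP} and \cite[\S6]{Sa}.

\begin{enumerate}
\item[(G1)] The group $G(F)$ is Zariski dense in $G$. The map $\pi$ is
surjective on points over every extension field of $F$, and it identifies $N$
with an open subset of $V$.
\item[(G2)] (Bruhat decomposition.) There is a finite set $W\subset G(F)$,
containing $1$ and normalizing $S$, such that the products $wu$, with $w\in W$
and $u\in U_w(F)$, form a system of representatives of $P(F)\backslash G(F)$.
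Here $U_w=U_0\cap w^{-1}Nw$. In particular $U_1$ is trivial.
\item[(G3)] For each $w$ and $j$ we have $U_w=U'\ltimes U''$, where $U'$
centralizes $\lambda_j$ and the weights of $S$ on $\Lie U''$ are positive roots
$\alpha$ with $\langle\alpha,\lambda_j\rangle>0$. The groups $N$, $U_0$ and
$U''$ are split unipotent and normalized by $S$. As varieties, they are
$S$-equivariantly isomorphic to their Lie algebras.
\item[(G4)] Over a separable closure of $F$, the complement $D=V-N$ is a union
of geometrically integral divisors, the Schubert divisors. Their classes form a
basis of $\Pic\Vb$ and span its effective cone.
\item[(G5)] For an $F$-character $\chi$ of $P$, let $\mathcal L_\chi$ be the
line bundle whose local sections are the functions $\sigma$ on $G$ with
$\sigma(pg)=\chi(p)\sigma(g)$. This identifies the group of $F$-characters of
$P$ with $\Pic V$. The bundle $\omega_V^{-1}$ is ample and corresponds to
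$\kappa=\det(\Ad\mid\Lie G/\Lie P)$.
\end{enumerate}

\begin{nota}
By (G4), the $F$-irreducible components $D_1,\dots,D_t$ of $D$ give a basis
$\chi_1,\dots,\chi_t$ of $\Pic V$ which spans $\Ceff$. We use this basis
throughout. Thus $\kappa=(\kappa_1,\dots,\kappa_t)$ with all $\kappa_i>0$. Let
$F_i$ be the field of definition of a geometric component of $D_i$.

Let $\sigma_i$ be a section of $\mathcal L_{\chi_i}$ with divisor $D_i$. As a
function on the affine space $N$ it is invertible, hence constant, and we scale
it to be $1$ there. Fix affine coordinates $x_1,\dots,x_d$ on $N$ adapted to a
filtration with quotients $\mathbf G_a$. They define a Haar measure $dn_\pp$ on
each $N(F_\pp)$, and $q^{(1-g_F)d}\prod_\pp dn_\pp$ gives volume $1$ to
$N(F)\backslash N(\A)$.
\end{nota}

The Galois module $\Pic\Vb$ is a permutation module, and $\Ceff$ is the positive
orthant. Hence
\begin{equation}\label{eq:factors}
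L(s)=\prod_i\zeta_{F_i}(s),\qquad\beta(V)=1,\qquad
\alpha^*(V)=\prod_i\kappa_i^{-1},
\end{equation}
the first identity holding factor by factor. Weak approximation for the affine
space $N$ shows that $V(F)$ is dense in $V(\A)$.

\subsection{Heights on flag varieties}

\begin{nota}
Let $K=\prod_\pp K_\pp$ be a compact open subgroup of $G(\A)$ such that
$G(F_\pp)=P(F_\pp)K_\pp$ for all $\pp$. This includes the products of maximal
compact subgroups used in \cite[\S3.4]{Pe2}. The metric on $\mathcal L_\chi$ is
\[
\|\sigma(\pi(k))\|_\pp=|\sigma(k)|_\pp\qquad(k\in K_\pp).
\]
It is adelic, since $K_\pp$ is the group of integral points of a model of $G$
for almost all $\pp$. From now on $H$, $\zeta$ and $\theta^*_H(V)$ refer to these
metrics.

For $\bs\in\RR^t$, $p\in P(\A)$ and $k\in K$, put
\[
|p|^{\bs}=\prod_i|\chi_i(p)|^{s_i},\qquad f_\bs(pk)=|p|^{-\bs}.
\]
This defines a positive function $f_\bs$ on $G(\A)$. We regard each $G(F_\pp)$
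as a subgroup of $G(\A)$.
\end{nota}

For $g\in G(F_\pp)$ and a section $\sigma$ of $\mathcal L_\chi$ we have
$\|\sigma(\pi(g))\|_\pp=|\sigma(g)|_\pp f_\chi(g)$. With the product formula,
this gives
\begin{equation}\label{eq:height}
H(\bs,\pi(\gamma))^{-1}=f_\bs(\gamma)\quad(\gamma\in G(F)),\qquad
f_\bs(n)=\prod_i\|\sigma_i(n)\|_\pp^{s_i}\quad(n\in N(F_\pp)).
\end{equation}
The isomorphism $\omega_V^{-1}\simeq\mathcal L_\kappa$ is unique up to
$F^\times$, so its choice does not affect $\tau_H(V)$. The section
$\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_d$ has no zero or pole
on $N$, so its divisor is $\sum\kappa_iD_i$. We may therefore identify it with
$\prod\sigma_i^{\kappa_i}$, and then
\begin{equation}\label{eq:measure}
\mes_\pp=f_\kappa(n)\,dn_\pp\quad\text{on }N(F_\pp).
\end{equation}

\subsection{Statement of the result}

\begin{theo}[{Peyre \cite[\S3.5]{Pe2}}]\label{th:main}
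The series $\zeta(\bs)$ converges absolutely when
$\operatorname{Re}\bs-\omega_V^{-1}$ lies in the interior of $\Ceff$. It is a
rational function of $q^{s_1},\dots,q^{s_t}$, and so extends meromorphically to
$\Pic V\otimes\CC$. The function $s\mapsto\zeta(s\omega_V^{-1})$ has a pole of
order $t$ at $s=1$, and
\[
\lim_{s\to1}(s-1)^t\zeta(s\omega_V^{-1})=\theta_H^*(V).
\]
\end{theo}

\section{Proof of the result}

\subsection{An auxiliary place}

\begin{nota}
Fix a place $v$ and a uniformizer $\varpi$ of $F_v$. Write $\A=F_v\times\A^v$,
and $g=g_vg^v$ for $g\in G(\A)$. Put
\[
a_j=\lambda_j(\varpi^{-1})\in S(F_v),\qquad
a^\mm=a_1^{m_1}\cdots a_r^{m_r},\qquad A^+=\{a^\mm\mid\mm\in\NN^r\}.
\]
Let $P_0(\A)^1$ be the subgroup of $P_0(\A)$ on which every $F$-character has
norm $1$. The notation $\bs>\kappa$ means that $\bs$ is real and that
$s_i>\kappa_i$ for all $i$.
\end{nota}

We quote the main results of reduction theory (\cite{Ha1}; see also \cite{Sp}
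and \cite[I.2.1]{MW}).

\begin{theo}[Harder]\label{th:red}
The quotient $G(F)\backslash G(\A)$ has finite invariant volume, and
$P_0(F)\backslash P_0(\A)^1$ is compact. There are $c>0$ and a compact set
$C_0\subset G(\A)$ such that
\[
G(\A)=G(F)\,P_0(\A)^1\,S_c\,C_0,\qquad
S_c=\{a\in S(\A)\mid|\alpha_j(a)|\ge c\text{ for all }j\}.
\]
\end{theo}

\begin{cor}\label{cor:red}
There is a compact set $C\subset G(\A)$ with $G(\A)=G(F)A^+C$.
\end{cor}

\begin{proof}
Modulo $P_0(\A)^1$, the set $S_c$ is covered by finitely many translates of
$A^+$. Write $P_0(\A)^1=P_0(F)\Omega$ with $\Omega$ compact. We have
$P_0=Z_G(S)\ltimes U_0$, and $|\alpha(a)|_v\ge1$ for $a\in A^+$ and $\alpha$
positive. So the sets $a^{-1}\Omega a$, for $a\in A^+$, lie in one compact set.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $U$ be a split unipotent $F$-group and $J$ an open subgroup of $U(\A^v)$.
There is a compact set $\Omega\subset U(F_v)$ with the following property. If
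$h\ge0$ is a continuous function on $U(\A)$, invariant under right translation by
the elements of $\Omega$ and of $J$, then
\[
\sum_{u\in U(F)}h(u)=\int_{U(\A)}h(u)\,du,
\]
where $U(F)\backslash U(\A)$ has volume $1$.
\end{lemma}

\begin{proof}
The quotient $U(F)\backslash U(\A)$ is compact and $U(F)U(F_v)$ is dense in
$U(\A)$. Both facts follow by induction from the case of $\mathbf G_a$. By
density, the open sets $U(F)\Omega J$, with $\Omega\subset U(F_v)$ compact and
open, cover $U(\A)$. By compactness, one of them equals $U(\A)$. For this
$\Omega$, the function $y\mapsto\sum_uh(uy)$ is constant. Integrate it over
$U(F)\backslash U(\A)$.
\end{proof}

\begin{nota}
Conjugation by $a_1\cdots a_r$ contracts $N(F_v)$ to $1$, uniformly on compact
sets. In particular, every compact subset of $N(F_v)$ lies in a compact open
subgroup. By (G1), the $G(F)$-translates of $N(F_v)$ cover the compact space
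$V(F_v)$. We can therefore fix a compact open subgroup $B\subset N(F_v)$ such
that:
\begin{enumerate}
\item[(B1)] $B$ contains the set $\Omega$ of Lemma \ref{lem:sum} for $U=N$ and
$J=N(\A^v)\cap K$;
\item[(B2)] $V(F_v)=\bigcup_{\gamma\in\Gamma}B\gamma^{-1}$ for some finite set
$\Gamma\subset G(F)$.
\end{enumerate}
Let $b$ be a positive power of $a_1\cdots a_r$ with $bBb^{-1}\subset B$, and put
$B_m=b^mBb^{-m}$ for $m\in\ZZ$. These groups form a basis of neighbourhoods of
$1$ in $N(F_v)$, and their union is $N(F_v)$. We write $\vol$ for the measure
$dn_v$.
\end{nota}

\begin{defi}
For $\bs\in\RR^t$, let $\mathcal S(\bs)$ be the set of functions
$\phi:G(\A)\to\RR_{\ge0}$ which are right invariant under an open subgroup and
satisfy $\phi(pg)=|p|^{-\bs}\phi(g)$ for $p\in P(\A)$. The group $G(\A)$ acts by
$(g\phi)(y)=\phi(yg)$. Put
\[
E(\phi)=\sum_{\gamma\in P(F)\backslash G(F)}\phi(\gamma)\in[0,+\infty].
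\]
For a compact open set $X\subset N(F_v)$, define
$\phi_{\bs,X}\in\mathcal S(\bs)$ by
\[
\phi_{\bs,X}(g)=
\begin{cases}
|p|^{-\bs}f_\bs(g^v)&\text{if $g_v=pn$ with $p\in P(F_v)$ and $n\in X$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{defi}

We have $E(\gamma\phi)=E(\phi)$ for $\gamma\in G(F)$, and $\zeta(\bs)=E(f_\bs)$ by
\eqref{eq:height}. Directly from the definition,
\begin{equation}\label{eq:move}
n\phi_{\bs,X}=\phi_{\bs,Xn^{-1}}\quad(n\in N(F_v)),\qquad
b\phi_{\bs,X}=|b|^{-\bs}\phi_{\bs,bXb^{-1}}.
\end{equation}
For $\phi\in\mathcal S(\bs)$, the quotient $\phi/f_\bs$ is a continuous function
on the compact space $V(\A)$. For fixed $g$ and $X$, the function
$g\phi_{\bs,X}/f_\bs$ is jointly continuous on $\RR^t\times V(\A)$: locally on
$V(\A)$, it is zero or a fixed monomial in the $q^{\pm s_i}$.

\subsection{Domain of convergence}

\begin{nota}
For real $\bs$, put
\[
I_\pp(\bs)=\int_{N(F_\pp)}f_\bs(n)\,dn_\pp,\qquad
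I(\bs)=q^{(1-g_F)d}\prod_\pp I_\pp(\bs).
\]
\end{nota}

\begin{lemma}\label{lem:euler}
Each $I_\pp$ is positive and continuous on $\kappa+\RR_{\ge0}^t$, with
$I_\pp(\kappa)=\mes_\pp(V(F_\pp))$. The product $I(\bs)$ converges for
$\bs>\kappa$, and
\[
\lim_{s\to1^+}(s-1)^tI(s\kappa)=\theta_H^*(V)>0.
\]
\end{lemma}

\begin{proof}
Write $\bs=\kappa+\mathbf z$ with all $z_i\ge0$. By \eqref{eq:height} and
\eqref{eq:measure},
\[
I_\pp(\bs)=\int_{V(F_\pp)}\prod_i\|\sigma_i\|_\pp^{z_i}\,\mes_\pp .
\]
The first assertion follows by dominated convergence.

Spread out $V$, $N$ and the $\sigma_i$, and discard finitely many places. Let
$e_i(\pp)$ be the number of places of $F_i$ of relative degree one above $\pp$.
It is also the number of geometric components of the reduction of $D_i$ that are
defined over the residue field. By the Lang--Weil estimate \cite{LW}, this
reduction has $e_i(\pp)q_\pp^{d-1}+O(q_\pp^{d-3/2})$ rational points, and the
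reduction of $D$ has $O(q_\pp^{d-2})$ singular rational points. We integrate over
each residue class, using Remark \ref{rem:local}.
\begin{itemize}
\item On the $q_\pp^d$ classes outside $D$ the integrand is $1$. Together they
contribute $1$.
\item At a smooth point of the reduction of $D$ lying on $D_i$, a local equation
of $D_i$ can be taken as a coordinate. The class contributes
\[
q_\pp^{1-d}\int_{\pp\mathcal O_\pp}|x|_\pp^{z_i}\,dx
=q_\pp^{-d-z_i}+O(q_\pp^{-d-1}).
\]
\item Each remaining class contributes at most $q_\pp^{-d}$.
\end{itemize}
Hence, uniformly in $\mathbf z\in\RR_{\ge0}^t$,
\[
I_\pp(\bs)=1+\sum_ie_i(\pp)\,q_\pp^{-1-z_i}+O(q_\pp^{-3/2}).
\]
The product of the Euler factors above $\pp$ of $\prod_i\zeta_{F_i}(1+z_i)$ has
the same expansion. Since $\sum_\pp q_\pp^{-3/2}$ converges, we obtain for
$\bs>\kappa$
\[
I(\bs)=q^{(1-g_F)d}\,R(\mathbf z)\prod_i\zeta_{F_i}(1+z_i),
\]
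where $R$ is positive and continuous on $\RR_{\ge0}^t$, and
$R(0)=\prod_\pp L_\pp(1)^{-1}\mes_\pp(V(F_\pp))$. Each $\zeta_{F_i}$ has a simple
pole at $1$. Taking $z_i=(s-1)\kappa_i$ and using \eqref{eq:factors} and the
density of $V(F)$, we find the limit
$\tau_H(V)\prod_i\kappa_i^{-1}=\theta_H^*(V)$.
\end{proof}

\begin{prop}\label{prop:conv}
The series $\zeta(\bs)$ converges absolutely for $\operatorname{Re}\bs>\kappa$,
and $(s-1)^t\zeta(s\kappa)$ remains bounded as $s\to1^+$.
\end{prop}

\begin{proof}
We may assume that $\bs$ is real. Only points of $N(F)$ contribute to
$E(\phi_{\bs,B})$. By (B1) and Lemma \ref{lem:sum},
\begin{equation}\label{eq:ball}
E(\phi_{\bs,B})=\int_{N(\A)}\phi_{\bs,B}(n)\,dn
=\frac{\vol(B)}{I_v(\bs)}\,I(\bs).
\end{equation}
By (B2), the continuous function
$\sum_{\gamma\in\Gamma}\gamma\phi_{\bs,B}/f_\bs$ is strictly positive on
$\RR^t\times V(\A)$. Its minimum $c(\bs)$ over $V(\A)$ is therefore positive and
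continuous on $\RR^t$. Applying $E$ gives
\[
c(\bs)\,\zeta(\bs)\le\#\Gamma\cdot E(\phi_{\bs,B}).
\]
Both assertions now follow from Lemma \ref{lem:euler}.
\end{proof}

\subsection{Rationality}

The aim of this subsection is the following statement about a single value of
$\zeta$.

\begin{prop}\label{prop:value}
For every $\bs>\kappa$, the number $\zeta(\bs)$ belongs to the subfield
$\QQ_\bs=\QQ(q^{s_1},\dots,q^{s_t})$ of $\RR$.
\end{prop}

\begin{nota}
Fix $\bs>\kappa$, and write $f=f_\bs$ and $\phi_X=\phi_{\bs,X}$. The values of
$f$ lie in $\QQ_\bs$. Every $\phi\in\mathcal S(\bs)$ is bounded by a multiple of
$f$, so $E(\phi)$ is finite. By (G2),
\[
E(\phi)=\sum_{w\in W}E_w(\phi),\qquad E_w(\phi)=\sum_{u\in U_w(F)}\phi(wu).
\]
\end{nota}

\begin{lemma}\label{lem:rec}
Let $\phi\in\mathcal S(\bs)$. There are an integer $m_0\ge0$ and positive elements
$\rho_{w,j}$ of $\QQ_\bs$ such that
\[
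E_w(a_ja^\mm\phi)=\rho_{w,j}\,E_w(a^\mm\phi)
\]
for all $w$, all $j$, and all $\mm\in\NN^r$ with $m_j\ge m_0$.
\end{lemma}

\begin{proof}
Fix $w$ and $j$, and write $U_w=U'\ltimes U''$ as in (G3). Let $J_v\times J^v$ be
an open subgroup of $G(\A)$ fixing $\phi$. Let $\Omega$ be given by
Lemma \ref{lem:sum} for $U''$ and $U''(\A^v)\cap J^v$.

Put $a=a^\mm$. Every weight $\alpha$ on $\Lie U''$ satisfies
$|\alpha(a)|_v\ge q_v^{m_j}$. Hence $a^{-1}\Omega a\subset J_v$ as soon as $m_j$
is large, uniformly in the other coordinates of $\mm$. Lemma \ref{lem:sum} then
applies to the functions $u''\mapsto\phi(wu'u''a)$, and gives
\[
E_w(a\phi)=\sum_{u'\in U'(F)}\int_{U''(\A)}\phi(wu'u''a)\,du''.
\]
The same formula holds with $a_ja$ in place of $a$. Since $a_j$ commutes with
$u'$,
\[
wu'u''a_ja=(wa_jw^{-1})\cdot wu'(a_j^{-1}u''a_j)a,
\]
and $wa_jw^{-1}\in S(F_v)$. A change of variables in $u''$ proves the lemma, with
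\[
\rho_{w,j}=|wa_jw^{-1}|^{-\bs}\,
\bigl|\det(\Ad a_j\mid\Lie U'')\bigr|_v .\qedhere
\]
\end{proof}

\begin{nota}
Let $\ell:\RR\to\RR$ be any $\QQ_\bs$-linear map with $\ell(1)=0$. No continuity
is assumed. By linear algebra, Proposition \ref{prop:value} amounts to
$\ell(\zeta(\bs))=0$ for every such $\ell$. For a compact open set
$X\subset V(F_v)$, put
\[
Z(X)=\sum_{x\in V(F)\cap X}H(\bs,x)^{-1}=E(\one_Xf),
\]
where the indicator $\one_X$ is pulled back to $G(\A)$ by $g\mapsto\pi(g_v)$.
\end{nota}

The next two lemmas say that the finitely additive function $\ell\circ Z$ is
dominated by the purely atomic measure $Z$, and that it has no atom at a
rational point.

\begin{lemma}\label{lem:dom}
There is $c\ge0$ such that $|\ell(Z(X))|\le c\,Z(X)$ for every compact open set
$X\subset V(F_v)$.
\end{lemma}

\begin{proof}
The translates of $\phi_B$ by the compact set $C$ of Corollary \ref{cor:red} form
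a finite set $\Psi$. Choose $m_0$ as in Lemma \ref{lem:rec} for all its elements.
Choose $c$ so that
\begin{equation}\label{eq:dom}
|\ell(y)|\le c\,y
\end{equation}
holds for the finitely many nonnegative numbers $y=E_w(a^\mm\psi)$ with $w\in W$,
$\psi\in\Psi$ and $\mm\in\{0,\dots,m_0\}^r$. Inequality \eqref{eq:dom} is
preserved by finite sums and by multiplication by positive elements of
$\QQ_\bs$. By Lemma \ref{lem:rec}, it thus holds for $y=E(a^\mm\psi)$ with any
$\mm\in\NN^r$. By Corollary \ref{cor:red}, it holds for $y=E(g\phi_B)$ with any
$g\in G(\A)$.

It remains to write $\one_Xf$ as a finite combination of translates of $\phi_B$
with positive coefficients in $\QQ_\bs$. The group $K_v$ fixes $f$ and is
transitive on $V(F_v)$. After subdividing $X$ and translating by $K_v$, we may
thus assume that $X\subset N(F_v)$. After subdividing again, we may assume that
$X$ is a coset $B_mn^{-1}$ on which $f$ is constant. Then \eqref{eq:move} gives
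\[
\one_Xf=f(n^{-1})\,\phi_X=f(n^{-1})\,|b^m|^{\bs}\cdot nb^m\phi_B .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:atom}
Every $x\in V(F)$ has a decreasing basis of compact open neighbourhoods $X_m$ in
$V(F_v)$ such that $\ell(Z(X_m))\to0$.
\end{lemma}

\begin{proof}
Write $x=\pi(\gamma)$ with $\gamma\in G(F)$, and put $X_m=B_m\gamma$. Translating
by $\gamma$, we get
\[
Z(X_m)=E(\psi_m),\qquad\psi_m=\one_{B_m}\cdot\gamma f .
\]
For large $m$ the function $\gamma f$ is right invariant under $B_m$, and then
$\psi_{m+1}=|b|^\bs\,b\psi_m$, as in \eqref{eq:move}. By Lemma \ref{lem:rec},
there are real numbers $c_w\ge0$ and positive elements $\rho_w$ of $\QQ_\bs$ such
that $E_w(\psi_m)=c_w\rho_w^m$ for all large $m$.

The term $w=1$ is $\psi_m(1)=H(\bs,x)^{-1}$. It lies in $\QQ_\bs$, so it is killed
by $\ell$. Since the $X_m$ decrease to $\{x\}$, we have
$Z(X_m)\to H(\bs,x)^{-1}$, and so the other terms tend to $0$. Thus for each
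$w\ne1$, either $c_w=0$ or $\rho_w<1$. It follows that
\[
\ell(Z(X_m))=\sum_{w\ne1}\ell(c_w)\,\rho_w^m\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
Let $\varepsilon>0$. Choose finitely many rational points such that all the
others together contribute less than $\varepsilon$ to $\zeta(\bs)$. By
Lemma \ref{lem:atom}, the chosen points have disjoint compact open neighbourhoods
whose union $X$ satisfies $|\ell(Z(X))|<\varepsilon$. The complement $Y$ of $X$
has $Z(Y)<\varepsilon$, so $|\ell(Z(Y))|\le c\varepsilon$ by
Lemma \ref{lem:dom}. Hence $|\ell(\zeta(\bs))|\le(1+c)\varepsilon$. As
$\varepsilon$ is arbitrary, $\ell(\zeta(\bs))=0$.
\end{proof}

\begin{cor}\label{cor:rat}
The function $\zeta(\bs)$ is rational in $q^\bs=(q^{s_1},\dots,q^{s_t})$, and
$\zeta(s\kappa)$ is rational in $q^s$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:value}, each $\bs>\kappa$ satisfies an equation
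\[
Q_2(q^\bs)\,\zeta(\bs)=Q_1(q^\bs)
\]
with $Q_1,Q_2\in\QQ[T_1,\dots,T_t]$ and $Q_2\ne0$. There are countably many such
equations, and each defines a closed subset of $\{\bs>\kappa\}$. By Baire's
theorem, one of them holds on a nonempty open subset of $\RR^t$. Both sides being
holomorphic, it holds on the whole tube $\operatorname{Re}\bs>\kappa$.

We may take $Q_1$ and $Q_2$ coprime. Then $Q_2(q^\bs)$ has no zero in the tube,
since otherwise $Q_1$ and $Q_2$ would vanish on a common germ of hypersurface. So
the quotient can be restricted to the line $\CC\kappa$.
\end{proof}

\subsection{Value of the constant}\label{ss:constant}

\begin{prop}\label{prop:constant}
We have $\lim_{s\to1^+}(s-1)^t\zeta(s\kappa)=\theta_H^*(V)$.
\end{prop}

\begin{proof}
For $s>1$, consider the measure
\[
\mu_s=(s-1)^t\sum_{x\in V(F)}H(s\kappa,x)^{-1}\delta_x
\]
on the compact metrizable space $V(\A)$. By Proposition \ref{prop:conv}, its mass
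is bounded as $s\to1^+$. It is therefore enough to show that any weak limit
$\mu$, along a sequence $s\to1^+$, has mass $\theta^*_H(V)$.

Now write $f=f_\kappa$ and $\phi_X=\phi_{\kappa,X}$. For $g\in G(\A)$, put
\[
\Phi(g)=\int_{V(\A)}\frac{g\phi_B}{f}\,d\mu
=\lim\,(s-1)^tE(g\phi_{s\kappa,B}).
\]
The limit is taken along our sequence, and the equality holds because
$g\phi_{s\kappa,B}/f_{s\kappa}$ converges uniformly. The function $\Phi$ is
nonnegative, locally constant, left invariant under $G(F)$ and right invariant
under $B$. By \eqref{eq:ball} and Lemma \ref{lem:euler},
\begin{equation}\label{eq:phi1}
\Phi(1)=\frac{\vol(B)}{\mes_v(V(F_v))}\,\theta_H^*(V).
\end{equation}

Write $B$ as the disjoint union of cosets $B_1n_i^{-1}$, for $1\le i\le\nu$, with
$n_1=1$. By (G5), $\nu=|\det(\Ad b\mid\Lie N)|_v^{-1}=|b|^{-\kappa}$. So
\eqref{eq:move} gives $\phi_B=\nu^{-1}\sum_in_ib\phi_B$, and hence
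\[
\Phi(g)=\frac1\nu\sum_{i=1}^\nu\Phi(gn_ib).
\]
By convexity, the bounded continuous function
\[
g\longmapsto\frac1\nu\sum_{i=1}^\nu e^{-\Phi(gn_ib)}-e^{-\Phi(g)}
\]
is nonnegative. Its integral over $G(F)\backslash G(\A)$ is zero, because the
invariant measure is finite (Theorem \ref{th:red}). So it vanishes identically,
and strict convexity gives $\Phi(gn_ib)=\Phi(g)$ for all $g$ and $i$. Thus $\Phi$
is right invariant under $b$ as well as $B$, and hence under
$N(F_v)=\bigcup_mB_m$.

A compact open set $X\subset N(F_v)$ is a finite disjoint union of cosets
$B_mn^{-1}$, and $\phi_{B_mn^{-1}}=\nu^{-m}\,nb^m\phi_B$. We deduce that
\begin{equation}\label{eq:haar}
\int_{V(\A)}\frac{g\phi_X}{f}\,d\mu=\Phi(g)\,\frac{\vol(X)}{\vol(B)}.
\end{equation}
Let $\mu_v$ be the image of $\mu$ in $V(F_v)$, and take $g=k\in K_v$. The
integrand is then $1/f(n)$ at the points $x$ with $x_vk=n\in X$, and $0$
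elsewhere. By \eqref{eq:measure}, formula \eqref{eq:haar} says that the image of
$\mu_v$ under $x\mapsto xk$ agrees on $N(F_v)$ with
$\Phi(k)\vol(B)^{-1}\mes_v$.

The sets $N(F_v)k^{-1}$ cover $V(F_v)$, and $\mes_v$ gives no mass to proper
subvarieties. Hence $\mu_v(D(F_v))=0$. Taking $k=1$, we conclude that
$\mu_v=\Phi(1)\vol(B)^{-1}\mes_v$ on all of $V(F_v)$. By \eqref{eq:phi1}, this
measure has mass $\theta_H^*(V)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Convergence is Proposition \ref{prop:conv}, and rationality is
Corollary \ref{cor:rat}. By Proposition \ref{prop:constant}, the meromorphic
function $(s-1)^t\zeta(s\kappa)$ tends to $\theta_H^*(V)$ as $s\to1^+$. It is
therefore holomorphic at $1$ with this value, which is nonzero by
Lemma \ref{lem:euler}.
\end{proof}

\begin{rem}
The theory of Eisenstein series also gives functional equations and the
description of the polar hyperplanes in \cite[\S4.2]{Pe2}. These are not part of
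Theorem \ref{th:main}, and the argument above neither uses nor proves them.
\end{rem}

\end{document}
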